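\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bE}{\mathbb E}
\newcommand{\rA}{\mathrm A}
\newcommand{\rB}{\mathrm B}
\newcommand{\rD}{\mathrm D}
\newcommand{\rG}{\mathrm G}
\newcommand{\bfR}{\mathbf R}
\newcommand{\coh}{\mathrm{coh}\,}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pf}{\smallskip\noindent{\bf Proof: }}
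\newcommand{\done}{\hfill$\square$\par}
\newcommand{\sect}[2]{\bigskip\begin{center}$#1^\circ$ {\bf #2}\end{center}}
\newcommand{\num}[1]{\par\medskip\setcounter{equation}{0}\noindent(#1)\ }

\begin{document}
\title{\bf Demazure functors and Karoubian complete\\
strongly exceptional posets in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group of rank at most $2$ and $P$ a parabolic
subgroup. Kaneda and Ye wrote down locally free sheaves on $G/P$ which form a
Karoubian complete strongly exceptional poset for the Chevalley-Bruhat order.
We give a short and self-contained proof of their theorem, in which one identity
for Demazure functors replaces the computation of extensions pair by pair. For
the flag variety of type $\rG_2$ the proof lowers the bound on the characteristic
from $7$ to the optimal value $5$.
\end{abstract}

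The derived category of coherent sheaves on a projective space is generated by
finitely many invertible sheaves with no higher extensions among them. This is
Beilinson's theorem \cite{Bei}, and Kapranov \cite{Kap} obtained analogues for the
quadrics and for the flag varieties of the general linear groups. A conjecture of
Catanese, recorded in \cite{Boh}, asks for such generators on every projective
homogeneous variety $G/P$, one for each Schubert cell, with the nonzero morphisms
reproducing the Chevalley-Bruhat order.

Guided by the Frobenius direct image of the structure sheaf, Kaneda and Ye
\cite{KY} found explicit sheaves $\cE_w$ with these properties when $G$ has rank at
most $2$. For the flag varieties of $\mathrm{SL}_3$ and $\mathrm{Sp}_4$ they rely on
\cite{HKR} and \cite{KY07}. Otherwise they establish generation variety by variety
and compute the extensions pair by pair, printing sample cases of each. The flag
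variety of type $\rG_2$ alone has $144$ pairs.

We prove their theorem, for the same sheaves, in three steps. Generation is read
off from the weights, by one lemma valid for all $P$ and in all characteristics.
Next, after a twist, both $\cE_w$ and its dual agree, up to negligible terms, with
members of three short sequences obtained by applying the two Demazure functors
alternately. By the projection formula, the cohomology of a tensor product of two
such members depends essentially on the sum of their positions, and vanishes once
the sum is large. This shows that the $\cE_w$ form an exceptional collection.
Finally, the collection has only $\dim G/P+1$ blocks, so that the remaining higher
extensions vanish for a formal reason, which also supplies most of the nonzero
morphisms. Besides Serre duality, we need only the cohomology of $\cO_{G/B}$ and of
invertible sheaves on projective spaces. Bott's theorem and the linkage principle
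are not used.

The closest later works are those of Samokhin \cite{S} and of Samokhin and van der
Kallen \cite{SK}. In \cite{S}, with details in \S14 of the third arXiv version of
\cite{SK}, Demazure functors serve to construct full exceptional collections on the
flag varieties of rank two over $\mathbb Z[\frac16]$. The main theorem of
\cite{SK} gives a full exceptional collection on every $G/P$. It rests on highest
weight structures on the category of $B$-modules, and it asserts neither
strongness nor the existence of morphisms. The idea of describing an object and
its dual by two families with a triangular pairing comes from there; our Lemma
(3.2) is an elementary substitute in rank two for their pairing theorem. Two other
ingredients are known, and are reproved below. Lemma (2.1) is a variant of the
argument of Ananyevskiy \cite{A} for the basis of Steinberg \cite{St}, which was
carried over to derived categories in \cite{SK}. Lemma (4.1) is due to Bondal and
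Polishchuk \cite{BP}, and for blocks to Bridgeland and Stern \cite[\S4]{BS}, whose
result is applied to flag varieties in \cite{S}.

The sheaves and the theorem are given in \S1. Generation is proved in \S2 and
exceptionality in \S3, and \S4 completes the proof.

\sect{1}{The sheaves}

\num{1.1}
Let $G$ be a simply connected simple group of rank at most $2$ over an
algebraically closed field $\Bbbk$ of characteristic $p\geq0$. For
$G=\mathrm{SL}_2$ the sheaves in question are $\cO$ and $\cO(-1)$ on $\mathbb P^1$,
where all assertions are classical. We therefore take $G$ of rank $2$.

Let $T\subset B$ be a maximal torus and a Borel subgroup, the roots of $B$ being
negative, and put $\cB=G/B$. Let $\alpha_1,\alpha_2$ be the simple roots, with
$\alpha_1$ short. Attached to $\alpha_i$ are the reflection $s_i$, the fundamental
weight $\omega_i$, the minimal parabolic subgroup $P_i\supset B$, and a root vector
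$F_i$ of weight $-\alpha_i$. We write $(a,b)$ for $a\omega_1+b\omega_2$, so
$\rho=(1,1)$. Let $w_0$ be the longest element of the Weyl group $W$ and put
$m=\ell(w_0)=\dim\cB$. Then $\alpha_1=(2,-1)$, and
\[
\begin{array}{c|c|c|l|l}
 & m & \alpha_2 & W\omega_1 & W\omega_2\\ \hline
\rA_2&3&(-1,2)&(1,0),(-1,1),(0,-1)&(0,1),(1,-1),(-1,0)\\
\rB_2&4&(-2,2)&\pm(1,0),\pm(-1,1)&\pm(0,1),\pm(2,-1)\\
\rG_2&6&(-3,2)&\pm(1,0),\pm(-1,1),\pm(2,-1)&\pm(0,1),\pm(3,-1),\pm(-3,2)
\end{array}
\]
We write elements of $W$ as reduced words in the letters $1,2$. In the
Chevalley-Bruhat order $x>y$ iff $\ell(x)>\ell(y)$.

As in \cite{J}, $\nabla(\lambda)$ and $\Delta(\lambda)$ are the induced and the Weyl
modules of $G$. Those of $P_i$ are $\nabla^{\alpha_i}(\lambda)$ and
$\Delta^{\alpha_i}(\lambda)$. The trivial module is $\varepsilon$, and $\cL(M)$ is
the sheaf associated to a module $M$. The sum of the weight spaces of $M$ of weight
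$\leq\lambda$ is $M_{\leq\lambda}$, and likewise for $M_{<\lambda}$.

The orbit $W\omega_j$ is totally ordered,
$\omega_j=\mu^j_1>\dots>\mu^j_m$, and one descends through it by applying the two
simple reflections alternately. The only other weight of $\Delta(\omega_j)$ is
possibly $0$, with multiplicity one, except for $\fg=\Delta(\omega_2)$ in type
$\rG_2$, which has the character of the adjoint representation. Put
$V=\Delta(\omega_1)$, and let $V_n$ be the $B$-submodule spanned by its $n$ lowest
weight spaces.

\num{1.2}
For $P=B$ the sheaves of \cite[1.7, 1.9, 1.10]{KY} are
$\cE_w=\cL((-\rho)\otimes M_w)$, $w\in W$, with the following $B$-modules $M_w$.
First, $M_e=\rho$ and $M_{w_0}=\varepsilon$. To any other $w$ we attach
\[
r=\ell(w),\qquad i=\text{its last letter},\qquad
j=\text{the letter with which it does not begin}.
\]
Then
\begin{equation}
M_w=\Delta(\omega_j)/\Delta(\omega_j)_{\leq\mu^j_{r+1}},
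\end{equation}
with three exceptions, all having $j=2$. In types $\rB_2$ and $\rG_2$,
\[
M_{12}=\omega_1\otimes\ker(V\twoheadrightarrow\omega_1).
\]
In type $\rG_2$, $M_w=(\fg\oplus V)/N_w$ for $w\in\{121,1212\}$, where
\[
N_{121}=\Dist(P_1)(\Bbbk v+\fg_{-\alpha_2}),\qquad
N_{1212}=\Dist(P_2)(\Bbbk F_1^{(2)}v+\fg_{-3\alpha_1-\alpha_2}),
\]
and $v\in\fg\oplus V$ has weight $\alpha_1$ and both components nonzero. In every
case $M_w$ is a $P_i$-module.

\num{1.3}
Let $W^P$ be the set of minimal representatives for $W/W_P$. For $P=P_i$ it has one
element of each length $0,\dots,m-1=\dim G/P$. In order of increasing length, the
sheaves $\cE_w$ of \cite[1.7]{KY} are associated to the following $P$-modules. The
case $(\rA_2,P_2)$ is symmetric to the first.
\[
\begin{array}{l|l}
\rA_2,P_1&\varepsilon,\ \ (0,-1),\ \ (0,-2)\\
\rB_2,P_2&\varepsilon,\ \ (-1,0),\ \ (-2,0),\ \ (-3,0)\\
\rB_2,P_1&\varepsilon,\ \ (0,-1),\ \ \Delta^{\alpha_1}(1,-2),\ \ (0,-2)\\
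\rG_2,P_2&\varepsilon,\ \ (-1,0),\ \ (-2,0),\ \ (-3,0)\otimes V/V_3,\ \ (-3,0),\ \ (-4,0)\\
\rG_2,P_1&\varepsilon,\ \ (0,-1),\ \ (0,-1)\otimes V_5,\ \ \Delta^{\alpha_1}(1,-2),\ \
(0,-2)\otimes V/V_2,\ \ (0,-2)
\end{array}
\]

\num{1.4}
Put $\cP=G/P$. A set of objects \emph{Karoubian generates} $\rD^b(\coh\cP)$ if it
lies in no proper triangulated subcategory closed under direct summands.

\smallskip\noindent{\bf Theorem:}
{\it (i) For every $p$ the $\cE_w$, $w\in W^P$, Karoubian generate
$\rD^b(\coh\cP)$.

(ii) In type $\rG_2$ assume $p\ne2$ if $P=P_1$, and $p\neq2,3$ if $P=B$. Then for
all $x,y\in W^P$
\[
\Hom(\cE_x,\cE_x)\simeq\Bbbk,\qquad
\Ext^n(\cE_x,\cE_y)=0\ \text{ for $n>0$},
\]
and $\Hom(\cE_x,\cE_y)\ne0$ iff $x\geq y$.}

\num{1.5}
{\bf Remark:} This is \cite[Theorem 1.10]{KY}, where the condition on higher
extensions is misprinted as ``$\neq0$'', and where $p\geq7$ is assumed for
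$(\rG_2,B)$. The examples in \cite[1.11]{KY} show that (ii) fails in each of the
excluded characteristics.

\sect{2}{Karoubian completeness}

In this section $p$ is arbitrary. Let $\pi:\cB\to\cP$ be the projection.

\num{2.1}
{\bf Lemma:} {\it Let $\cT$ be a triangulated subcategory of $\rD^b(\coh\cP)$ closed
under direct summands, and put
$\Sigma=\{\mu\mid\bfR\pi_*\cL(\mu-\rho)\in\cT\}$. If $\Sigma$ contains $0$,
$W\omega_1$, $W\omega_2$ and one element of $W\rho$, then $\cT=\rD^b(\coh\cP)$.}

\pf
Filtering a $B$-module by characters gives the following rule.
\begin{quote}
$(*)$ If $\bfR\pi_*\cL((-\rho)\otimes M)\in\cT$ and all weights of $M$ but one,
counted with multiplicity, lie in $\Sigma$, then so does the remaining one.
\end{quote}
The rule applies to $M=\Delta(\omega_j)\otimes\nu$ for $\nu\in\Sigma$, because the
sheaf of a $G$-module is free.

We show that $w\lambda\in\Sigma$ for all dominant $\lambda$ and all $w\in W$, by
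induction on the norm $|\lambda|$ for a $W$-invariant inner product. Suppose that
$\nu=\lambda-\omega_j$ is dominant. Then $W\nu\subset\Sigma$ by induction. A weight
$\xi$ of $\Delta(\omega_j)$ satisfies $|\xi|\leq|\omega_j|$ and $\xi\leq\omega_j$.
Hence $|\nu+\xi|\leq|\lambda|$, with equality iff $\xi\in W\omega_j$ and
$\omega_j-\xi$ is orthogonal to $\nu$. If $\langle\lambda,\alpha_j^\vee\rangle\geq2$,
equality forces $\xi=\omega_j$, as the other weights are $\leq\omega_j-\alpha_j$.
Then $(*)$ for $\Delta(\omega_j)\otimes w\nu$ gives $w\lambda\in\Sigma$.

By hypothesis only $\lambda=\rho$ is left. Here equality holds exactly when
$\nu+\xi\in\{\rho,s_j\rho\}$, so $(*)$ shows that $w\rho\in\Sigma$ iff
$ws_j\rho\in\Sigma$. As this holds for both $j$, we get $W\rho\subset\Sigma$.

Thus $\cT$ contains every invertible sheaf on $\cP$. A coherent sheaf has a left
resolution by finite sums of these. As $\cP$ is smooth, the sheaf is a direct
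summand in $\rD^b(\coh\cP)$ of a sufficiently long finite part of the resolution.
\done

\num{2.2}
Now let $\cT$ be Karoubian generated by the $\cE_w$, and take first $P=B$. Then
$0,\rho\in\Sigma$, and $(*)$ applies to each $M_w$. We claim that for $w\ne e,w_0$
the weights $\mu^j_1,\dots,\mu^j_r$ occur once each in $M_w$, and that any other
weight is $0$ or, in type $\rG_2$ with $j=2$, lies in $W\omega_1$.

For the modules (1.2.1) and for $M_{12}$ this is seen from the table in (1.1). In
the other two cases each long root occurs once in $\fg\oplus V$. The submodule $N_w$
contains the weight space of $\mu^2_{r+1}$ by definition. It then contains those of
all lower long roots, since a divided power of $F_1$ or $F_2$ maps each extremal
weight space onto the next. It contains no higher long root, because the weights of
$N_{121}$ have $\alpha_2$-coefficient $\leq0$ and those of $N_{1212}$ have
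$\alpha_1$-coefficient $<0$. This proves the claim.

Take $j=1$ and then $j=2$. By $(*)$ we obtain
$\mu^j_1,\dots,\mu^j_{m-1}\in\Sigma$ one after another, and then
$\mu^j_m\in\Sigma$ from $M=\Delta(\omega_j)$. So (2.1) applies.

\num{2.3}
Let $P=P_i$. By the cohomology of $\mathbb P^1$ \cite[II.5.2]{J},
\begin{equation}
\bfR\pi_*\cL(\mu-\rho)\simeq
\begin{cases}
\cL(\nabla^{\alpha_i}(\mu-\rho))&\text{if }\langle\mu,\alpha_i^\vee\rangle>0,\\
0&\text{if }\langle\mu,\alpha_i^\vee\rangle=0,\\
\cL(\Delta^{\alpha_i}(s_i\mu-\rho))[-1]&\text{if }\langle\mu,\alpha_i^\vee\rangle<0.
\end{cases}
\end{equation}
By (2.1) it is enough that $\cT$ contain the sheaves of the composition factors of
$\nabla^{\alpha_i}(\mu-\rho)$ for those $\mu\in\{\rho\}\cup W\omega_1\cup W\omega_2$
whose $i$-th coordinate is positive. These $\mu-\rho$ are the characters in the
relevant row of (1.3), together with
\begin{gather*}
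(1,-2)\ \text{ for }(\rB_2,P_1),\qquad(-4,1)\ \text{ for }(\rG_2,P_2),\\
(1,-2),\ (2,-2),\ (2,-3)\ \text{ for }(\rG_2,P_1).
\end{gather*}
The simple module $\nabla^{\alpha_1}(1,-2)$ is itself in the row. The simple module
$\nabla^{\alpha_2}(-4,1)$ is the only composition factor of $(-3,0)\otimes V/V_3$
not in the row. Apart from $\nabla^{\alpha_1}(1,-2)$, the modules
$(0,-1)\otimes V_5$ and $(0,-2)\otimes V/V_2$ have the composition factors of
$\nabla^{\alpha_1}(2,b)$, with $b=-2$ and $b=-3$ respectively. The latter is simple
unless $p=2$, when its one further factor is the character $(0,b+1)$ from the row.
So each time a single factor is missing, and its sheaf lies in $\cT$ too. This
proves (1.4.i).

\sect{3}{Extensions}

We now show that the $\cE_w$ form an exceptional collection. We denote a $B$-module
and its sheaf on $\cB$ by the same symbol, and write $\sim$ for isomorphism up to a
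shift. An object $A$ is \emph{acyclic} if $\RG(A)=\RG(\cB,A)$ is zero.

\num{3.1}
Let $\pi_i:\cB\to G/P_i$ be the projection and $D_i=\pi_i^*\bfR\pi_{i*}$ the
Demazure functor, cf.\ \cite{D}. The functor $\pi_i^*$ is fully faithful on derived
categories. Objects of its image, such as $P_i$-modules, will be said to have
\emph{type} $i$. For $C$ of type $i$ and any $A$ the projection formula gives
\begin{equation}
D_iC\simeq C,\quad D_i(A\otimes C)\simeq D_iA\otimes C,\quad
\RG(A\otimes C)\simeq\RG(D_iA\otimes C).
\end{equation}
By (1) and (2.3.1), $D_i$ kills each of the following:
\begin{itemize}
\item a character whose $i$-th coordinate is $-1$;
\item the kernel of the evaluation map $\nabla^{\alpha_i}(\lambda)\to\lambda$;
\item the nonsplit $2$-dimensional $B$-module $Z_i$ with weights $0,-\alpha_i$.
\end{itemize}
Indeed, $D_i$ turns the evaluation map into an isomorphism, and the only nonsplit
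module with weights $\lambda,\lambda-\alpha_i$ is
$(\lambda-\omega_i)\otimes\nabla^{\alpha_i}(\omega_i)$.

\num{3.2}
A \emph{chain} is a sequence $C^1,C^2,\dots$ in $\rD^b(\coh\cB)$, with assigned
types $i_1,i_2,\dots$ alternating between $1$ and $2$, such that
$C^{r+1}\sim D_{i_{r+1}}C^r$ for all $r$ and $C^m=0$. We call $r$ the \emph{level}
of $C^r$. As the $D_i$ preserve $\RG$, all terms of a chain are acyclic.

\smallskip\noindent{\bf Lemma:} {\it Let $C$ and $\tilde C$ be chains. Put
$n=a+b-1$ if $C^a$ and $\tilde C^b$ have the same type, and $n=a+b$ otherwise. Then
\[
\RG(C^a\otimes\tilde C^b)\sim\RG(C^n\otimes\tilde C^1).
\]
In particular, $C^a\otimes\tilde C^b$ is acyclic if $n\geq m$.}

\pf
If $C^a$ and $\tilde C^b$ have different types, (3.1.1) gives
\[
\RG(C^{a+1}\otimes\tilde C^b)\sim\RG(C^a\otimes\tilde C^b)
\sim\RG(C^a\otimes\tilde C^{b+1}).
\]
The first relation reduces us to the case of equal types. For equal types the two
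outer terms show that we may move a unit from the second level to the first.
\done

\num{3.3}
We need three chains. The first two consist of the $B$-submodules
\[
K_j^r=\nabla(\omega_j)_{<\mu^j_r},\qquad 1\leq r\leq m,\quad j=1,2,
\]
with one modification. In type $\rG_2$ we define $K_2$ only for $p\ne2,3$. Then
$\fg\simeq\nabla(\omega_2)$ is the Lie algebra of $G$, self-dual by the Killing
form. Let $\fb$, $\fp_i$, $\fn_i$ be the Lie algebras of $B$, of $P_i$ and of the
unipotent radical of $P_i$, and let $\fz$ be the kernel of $\alpha_2$ on
$\mathrm{Lie}(T)$. We replace the third and the fourth terms by
\[
K_2^3=\fp_1,\qquad K_2^4=\fz\oplus\fn_2.
\]

\noindent{\bf Lemma:} {\it Each $K_j$ is a chain, whose first term has type other
than $j$. The following are chains whose first term has type $1$:}
\begin{equation}
\begin{array}{ll}
\rB_2:&(0,-2),\ (-2,0),\ (0,-1),\ 0;\\
\rG_2:&(0,-2),\ (-3,0),\ \Delta^{\alpha_1}(1,-2),\ (-2,0),\ (0,-1),\ 0.
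\end{array}
\end{equation}

\pf
The chains (1) come from (2.3.1), the weights of $\Delta^{\alpha_1}(1,-2)$ being
$(1,-2)$ and $(-1,-1)$.

The module $K_j^1=\ker(\nabla(\omega_j)\to\omega_j)$ is $P_i$-stable for $i\neq j$.
If $\mu^j_{r+1}=s_i\mu^j_r$, then $K_j^{r+1}$ is $P_i$-stable: this is clear for
$\fp_1$ and $\fz\oplus\fn_2$, and otherwise the weights form full
$\alpha_i$-strings. It remains to see that $D_i$ kills $K_j^r/K_j^{r+1}$.

Leaving $\fg$ aside, this quotient has weights
$\mu^j_r-\alpha_i,\dots,\mu^j_{r+1}$. Either it is a character with $i$-th
coordinate $-1$, or $i=1$ and its weights are $0,-\alpha_1$. In the second case it
is $Z_1$. For the dual Weyl module is generated by a highest weight vector, so its
zero weight space is the image under $F_1$ of its $\alpha_1$-weight space.

In $\fg$ the two layers with $\alpha_2$-coefficient $\pm1$ are the simple modules
$\nabla^{\alpha_1}(3,-1)$ and $\nabla^{\alpha_1}(3,-2)$, as $p\ne2,3$. Let $Y_+$ and
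$Y_-$ be the kernels of their evaluation maps. The five quotients are filtered as
follows:
\[
\begin{array}{c|c|c|c|c|c}
r&1&2&3&4&5\\ \hline
i&2&1&2&1&2\\ \hline
\text{factors}&(3,-1)&Y_+&\fp_1/\fb=(2,-1),\ \ Z_2&Z_1,\ \ Y_-&(0,-1)
\end{array}
\]
The factors $Z_2$ and $Z_1$ are indeed nonsplit: $\alpha_1,\alpha_2$ form a basis of
the weight lattice, so $\alpha_2$ is nonzero on $\mathrm{Lie}(T)$ and $\alpha_1$ is
nonzero on $\fz$. Each factor is on the list in (3.1).
\done

\num{3.4}
Let $\cK_i^r$ be the triangulated subcategory generated by the terms of $K_1$ and
$K_2$ of type $i$ and level $\geq r$. An isomorphism \emph{modulo} some objects
means one in the Verdier quotient by the subcategory they generate. A triangulated
functor vanishing on those objects turns it into an isomorphism.

\smallskip\noindent{\bf Proposition:} {\it Let $w\neq e,w_0$, with $r,i,j$ as in
(1.2), so that $K_j^r$ has type $i$. In type $\rG_2$ assume $p\ne2,3$ if $j=2$.

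(i) There is a chain $C$, with $C^{m-1}=-\omega_j$ and $C^{m-r}$ of type $i$, such
that $M_w^*\sim C^{m-r}$ modulo $\cK_i^{m-r+1}$.

(ii) $M_w\simeq\nabla(\omega_j)/K_j^r\simeq K_j^r[1]$ modulo $\cO_\cB$ and
$\cK_i^{r+1}$.}

\pf
In the chains of (3.3) a last nonzero term $-\omega_j$ has the first letter of $w$
as its type. The assertion on the type in (i) follows by alternation.

Let $M_w$ be given by (1.2.1), and write $\Delta(\omega_j)^*=\nabla(\omega_{j'})$.
As $-\mu^j_{r+1}=\mu^{j'}_{m-r}$, we have $M_w^*=K_{j'}^{m-r}$, whence (i). The
canonical map $\Delta(\omega_j)\to\nabla(\omega_j)$ is bijective in all nonzero
weights. It induces a map $M_w\to\nabla(\omega_j)/K_j^r$ whose kernel and cokernel
are trivial modules, whence (ii).

Let $w=12$ in type $\rB_2$ or $\rG_2$. As $-\omega_1=K_1^{m-1}$, the exact sequence
\[
0\to(-2,0)\to V^*\otimes(-\omega_1)\to M_{12}^*\to0
\]
gives (i), with the chain (3.3.1). The $P_2$-module $M_{12}$ has the submodule
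$\varepsilon$ and the quotient
$\nabla^{\alpha_2}(\omega_2)=\nabla(\omega_2)/K_2^2$. In type $\rB_2$ nothing lies
between them. In type $\rG_2$ there remains the $P_2$-module
$Y=\omega_1\otimes V_4/V_1$, whose lowest weight $(2,-1)$ is killed by $D_2$. The
quotient $\omega_1\otimes V_4/V_2$ is nonsplit as $p\ne2$, so it is
$\nabla^{\alpha_1}(\omega_1)=\nabla(\omega_1)/K_1^2$. Hence
$Y\simeq D_2Y\simeq D_2(\nabla(\omega_1)/K_1^2)$ lies in the subcategory generated by
$\cO_\cB$ and $K_1^3$, and (ii) holds.

Finally let $w\in\{121,1212\}$ in type $\rG_2$, and put $N=N_w$. Here
$V\simeq\nabla(\omega_1)$. For $w=121$, grade $\fg\oplus V$ by the coefficient of
$\alpha_2$. The degree $0$ part of $N$ is the $3$-dimensional simple module for the
Levi subgroup generated by $v$, and it projects injectively to both summands. As
$\fg_{-\alpha_2}$ generates $\fn_1$ and $V_{\alpha_1}$ generates $V_5$, the rest of
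$N$ is the whole negative part $\fn_1\oplus V_2$. For $w=1212$, grade by the
coefficient of $\alpha_1$ and put $u=F_1^{(2)}v$. The degree $-3$ part of $N$ is the
sum $\fg'$ of the two lowest root spaces. As $F_1u=0$, the rest of $N$ is spanned by
$u$, $F_2u$, $F_1F_2u$. These vectors have distinct weights, and each has both
components nonzero since $p\neq2$. Thus
\[
\begin{array}{c|c|c|c|l}
w&N\cap\fg&\pr_VN&N\cap V&\pr_\fg N\\ \hline
121&\fn_1&V_5&V_2&\text{of codimension $1$ in }K_2^3\\
1212&\fg'&V_3&0&\fn_2,\text{ of codimension $1$ in }K_2^4
\end{array}
\]
and $K_2^r/\pr_\fg N\simeq\varepsilon$ in both cases. Consider the exact sequences
\begin{gather*}
0\to(V/\pr_VN)^*\to M_w^*\to(N\cap\fg)^\perp\to0,\\
0\to V/(N\cap V)\to M_w\to\fg/\pr_\fg N\to0.
\end{gather*}
The ends of the first are $K_1^{m-r+1}$ and $K_2^{m-r}$, which gives (i). The left
end of the second is $V/K_1^4$ for $r=3$ and $V$ for $r=4$, which gives (ii).
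\done

\num{3.5}
{\bf Corollary:} {\it In type $\rG_2$ assume $p\neq2,3$. Let $x,y\in W$.

(i) If $\ell(x)\leq\ell(y)$ and $x\neq y$, then $\RHom(M_x,M_y)=0$.

(ii) $\RHom(M_x,M_x)\simeq\Bbbk$. If $x\ne e,w_0$ has $j=1$, this holds for all $p$.

(iii) If $e<y<x<w_0$ and $x=ys$ for a simple reflection $s$, then
$\RHom(M_x,M_y)\sim\Bbbk$.}

\pf
The modules $M_e$ and $M_{w_0}$ are characters, so (ii) holds for them. For $x=e$,
(i) holds by (3.1.1), since $M_y$ is a $P_i$-module for some $i$ and
$D_i(-\rho)=0$. For $y=w_0$ and $x\ne e$, (i) holds since $M_x^*$ is acyclic by
(3.4.i).

Now let $x,y\notin\{e,w_0\}$, with $y=x$ in (ii). Apply (3.4.i) to $x$ and (3.4.ii)
to $y$. The main terms are $C^a$ and $K_j^b$, where $a=m-\ell(x)$, $b=\ell(y)$, and
$j$ is attached to $y$. Their types are the last letters of $x$ and $y$. So the
integer $n$ of (3.2) is at least $m$ in (i), and equals $m-1$ in (ii) and (iii).
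Raising either level without changing the type makes $n\geq m$, and terms of chains
are acyclic. Hence the objects neglected in (3.4) contribute nothing, and
\[
\RHom(M_x,M_y)\sim\RG(C^a\otimes K_j^b)\sim\RG(C^n\otimes K_j^1).
\]
In (i) this is $0$. In (ii) and (iii) the words $x$ and $y$ begin with the same
letter, so $C^n=-\omega_j$. The exact sequence
\[
0\to(-\omega_j)\otimes K_j^1\to(-\omega_j)\otimes\nabla(\omega_j)\to\varepsilon\to0
\]
has an acyclic middle term, so $\RHom(M_x,M_y)\sim\Bbbk$. For $x=y$ the identity
morphism places it in degree $0$.
\done

\num{3.6}
{\bf Corollary:} {\it Let $P=P_i$, and assume $p\ne2$ for $(\rG_2,P_1)$. Then
$\RHom(\cE_x,\cE_x)\simeq\Bbbk$ for all $x\in W^P$, and $\RHom(\cE_x,\cE_y)=0$ for
$x<y$.}

\pf
The first two rows of (1.3) give $\cO,\dots,\cO(-n)$ on $\mathbb P^n$, $n=2,3$, where
the assertion is standard. In the other rows each module is a twist of
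$\varepsilon$, of some $M_w$ with $j=1$, or of $V_5\simeq M_{2121}^*$. So (3.5.ii)
gives the first assertion.

For the second we pull back to $\cB$, and write $A(n)$ for the twist of $A$ by
$n\omega_{3-i}$. By (3.2), a tensor product of two terms of type $i$ is acyclic when
the sum of their levels exceeds $m$. We list each row in reverse order and after a
twist, and must show that $\RHom$ from a later to an earlier member vanishes.

$(\rB_2,P_1)$. The list is $\cO,S(1),\cO(1),\cO(2)$, where $S=K_1^2$ and
$S^*\simeq S(1)$. We need $\cO(-1)$, $\cO(-2)$, $S$, $S(-1)$ to be acyclic. They are,
since $S$ and $\cO(-1)$ have levels $2$ and $3$.

$(\rG_2,P_2)$. The list is $\cO(-1),\cO,S^*,\cO(1),\cO(2),\cO(3)$, where $S=K_1^3$.
The objects $\cO(-3),S,\cO(-2),\cO(-1)$ have levels $2,3,4,5$. Hence
$\cO(-1),\dots,\cO(-4)$ and $S,S(-1),S(-2)$ are acyclic. So are $S^*(-1)$ and
$S^*(-2)$, because $S^*=M_{212}\simeq S[1]$ modulo $\cO$ by the proof of (3.4).
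Finally $S^*(-3)$ is Serre dual to $S(-2)$, the canonical sheaf of $\cP$ being
$\cO(-5)$.

$(\rG_2,P_1)$. The list is $\cO,V/S,S(1),V_5(1),\cO(1),\cO(2)$, where
$S=V_2\simeq K_1^4$ and $S^*\simeq S(1)\simeq V/V_5$. As $p\neq2$, both
$\RHom(V/S,\cO)$ and $\RHom(\cO(1),V_5(1))$ equal $\RG(K_1^2)=0$. For the remaining
conditions we may replace each of these two pairs by a pair generating the same
subcategory, and obtain
\[
S,\ \cO,\ S(1),\ \cO(1),\ S(2),\ \cO(2),
\]
which in characteristic $0$ is Kuznetsov's collection \cite{Ku}. Here we need
$\cO(-1)$, $\cO(-2)$, $S$, $S(-1)$, $S(-2)$, $S\otimes S$ and $S\otimes S(-1)$ to be
acyclic. They are, since $S(-1),S,\cO(-1)$ have levels $3,4,5$.
\done

\sect{4}{Strongness and the order}

\num{4.1}
{\bf Lemma} (cf.\ \cite{BP}, \cite{BS}){\bf :} {\it Let $X$ be a smooth projective
variety of dimension $d$, and let $\bE_0,\dots,\bE_d$ be disjoint finite sets of
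coherent sheaves which together Karoubian generate $\rD^b(\coh X)$. For
$\cE\in\bE_a$ and $\cF\in\bE_b$ with $a\leq b$, assume that $\RHom(\cF,\cE)$ is
$\Bbbk$ if $\cE=\cF$ and $0$ otherwise. Then $\Ext^n(\cE,\cF)=0$ for all such
$\cE,\cF$ and all $n>0$. If $b\geq1$, each member of $\bE_b$ is a quotient of a
direct sum of members of $\bE_{b-1}$.}

\pf
Put $\bE_{a-d-1}=\bE_a\otimes\omega_X$ for $0\leq a\leq d$. By Serre duality every
window $\bE_{b-d},\dots,\bE_b$, $0\leq b\leq d$, satisfies the hypothesis on
$\RHom$. Suppose that the window Karoubian generates, as it does for $b=d$, and let
$\cF\in\bE_b$. Starting from $A_{b-d}=\cF\otimes\omega_X[d]$, form the coevaluation
triangles
\[
A_{a+1}\to A_a\to T_a=\bigoplus_{\cE\in\bE_a}\RHom(A_a,\cE)^*\otimes\cE,
\qquad b-d\leq a\leq b.
\]
Inductively $\RHom(A_{a+1},\cE)=0$ for $\cE$ in $\bE_{b-d},\dots,\bE_a$. Hence
$A_{b+1}=0$, and $A_b\simeq T_b$ is a sum of shifts of members of $\bE_b$. For
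$\cF'\in\bE_b$ we have
\[
\RHom(\cF',A_b)\simeq\RHom(\cF',A_{b-d})\simeq\RHom(\cF,\cF')^*,
\]
so $A_b\simeq\cF$. Thus $\cF$ is an iterated extension of $\cF\otimes\omega_X[d]$ and
the $T_a[-1]$, $a<b$. In particular the window ending at $b-1$ also generates, and
the construction is available for every $b\in[0,d]$.

If $A_a$ has cohomology only in degrees $\leq n$, so has $T_a$, because the $\cE$ are
sheaves. Then $A_{a+1}$ has cohomology only in degrees $\leq n+1$. It follows that
$A_a$ and $T_a$ lie in degrees $\leq a-b$. So for $a<b$ the object $T_a[-1]$ is a
sum of objects $\cE'[n]$ with $\cE'\in\bE_a$ and $n\geq0$. The triangle
$T_{b-1}[-1]\to\cF\to A_{b-1}$, whose last term lies in degrees $\leq-1$, gives the
asserted surjection.

Fix $\cE\in\bE_a$, $a\geq0$. We show that $\RHom(\cE,\cF)$ lies in degrees $\leq0$ by
induction on $b\geq a$, the case $b=a$ being the hypothesis. For $b>a$,
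$\RHom(\cE,\cF\otimes\omega_X[d])\simeq\RHom(\cF,\cE)^*=0$. Also
$\RHom(\cE,T_c[-1])$ vanishes for $c<a$, and lies in degrees $\leq0$ for
$a\leq c<b$ by induction. The claim follows.
\done

\num{4.2}
We can now prove (1.4.ii). Put $d=\dim\cP$ and
$\bE_a=\{\cE_w\mid w\in W^P,\ \ell(w)=d-a\}$. The hypotheses of (4.1) hold by \S2,
(3.5) and (3.6). This gives everything except $\Hom(\cE_x,\cE_y)\neq0$ for $x>y$.
If $P=P_i$, each $\bE_a$ has one member. Composing the surjections of (4.1) then
presents $\cE_y$ as a quotient of a sum of copies of $\cE_x$, and we are done.

Let $P=B$, and let $\cT_i$ be the triangulated subcategory generated by the $M_w$
with $ws_i<w$. By (3.4.ii) and descending induction on the length, $\cT_i$ is also
generated by $\cO_\cB$ and $\cK_i^1$. Hence $D_i$ sends both $\cT_1$ and $\cT_2$ into
$\cT_i$. In (2.2) the module $M_e=\rho$ served only to supply an element of $W\rho$,
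so $\cT_1$, $\cT_2$ and $-\rho$ Karoubian generate $\rD^b(\coh\cB)$. The functor
$\bfR\pi_{i*}$ is essentially surjective and kills $-\rho$. Therefore the $m$ modules
$M_w$ with $ws_i<w$ Karoubian generate $\rD^b(\coh G/P_i)$. As $\dim G/P_i=m-1$,
Lemma (4.1) applies to them by (3.5). We obtain:
\begin{quote}
$(**)$ If $x\geq z$ have reduced words ending in the same letter, then $\cL(M_z)$ is
a quotient of a sum of copies of $\cL(M_x)$.
\end{quote}

Let $x>y$. To show that $\Hom(\cE_x,\cE_y)\neq0$, we may by $(**)$ replace $x$ with
the final segment of length $\ell(y)+1$ of a reduced word for $x$. If $y=e$, then
$\cE_x=\cL(-\omega_j)$ and $\Hom(\cE_x,\cE_e)=\nabla(\omega_j)\neq0$. Otherwise there
is a simple reflection $s$ such that $x=sy$ or $x=ys\neq w_0$. In the first case
$(**)$ applies again. In the second $\RHom(\cE_x,\cE_y)\neq0$ by (3.5.iii), and the
higher extensions are already known to vanish. This completes the proof of the
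theorem.

\end{document}
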